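\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\gep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\title[Ising transfer matrices at and around the balanced point]
{Lyapunov exponent for products of random Ising transfer matrices:
sharp asymptotics at and around the balanced point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the top Lyapunov exponent $\cL(k)$ of the transfer matrices of the random field Ising chain as the interaction $k/2$ diverges. For centered disorder with a H\"older density and exponential tails, Giacomin and Greenblatt proved that $\cL(k)=\kappa_1/(k+\kappa_2)$ up to an exponentially small error. We show that, for an arbitrary centered law with finite variance, this formula holds up to $o(k^{-2})$ if and only if the third moment is finite. Under a Diophantine condition, which allows discrete laws, we find the optimal order of the error for power law tails. For symmetric two-valued disorder we prove that an oscillating term of order $k^{-3}$ is present. We then extend the formula, uniformly, to disorder with a small mean. The same method proves the Derrida--Hilhorst conjecture on the singular term for every positive exponent, under the hypotheses of the Kesten--Goldie Theorem.

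\medskip
\noindent\emph{AMS subject classification (2010 MSC)}: 60K37, 82B44, 37H15, 82B27
\end{abstract}

\maketitle

\section{Introduction and results}

\subsection{Background}
An Ising chain with interaction $-\frac12\log\gep$ and external field $-\frac12\log Z$ has, up to a scalar factor, the transfer matrix
\begin{equation}
M(\gep,Z):=\begin{pmatrix}1&\gep\\ \gep Z&Z\end{pmatrix},\qquad \gep=e^{-k}\in(0,1),\quad Z>0 .
\end{equation}
Let $Z,Z_1,Z_2,\dots$ be IID, with $z:=\log Z$ integrable and not constant. We write $\zeta$ for the law of $z$, $m$ for its mean, $\sigma^2$ for its variance, and $\phi(s):=\E[e^{sz}]$. Our subject is the behavior for $k\to\infty$ of
\begin{equation}
\cL=\cL(k):=\lim_{n\to\infty}\frac1n\E\log\Vert M(\gep,Z_1)\cdots M(\gep,Z_n)\Vert .
\end{equation}

When $\phi(\alpha)=1$ for some $\alpha>0$, B.~Derrida and H.~Hilhorst \cite{DH} predicted that $\cL$ contains a singular term of order $\gep^{2\alpha}$. The \emph{balanced} case $m=0$ corresponds to $\alpha=0$. For this case G.~Giacomin and R.~L.~Greenblatt \cite[Th.~1.1]{GG} proved that
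\begin{equation}\label{eq:GG}
\cL(k)=\frac{\kappa_1}{k+\kappa_2}+R(k)
\end{equation}
with $R(k)=O(\gep^\eta)$ for some $\eta\in(0,1)$, assuming that $z$ has exponential tails and a uniformly H\"older density.

The strongest form of \eqref{eq:GG} known to us is due to Collin, Giacomin, Greenblatt and Hu \cite[Th.~1.2]{CGGH}. They assume that a convolution power of $\zeta$ has a density. They obtain an exponential bound on $R$ for exponential tails, and $R(k)=O(k^{4-\xi})$ if $\E|z|^\xi<\infty$ with $\xi>5$. Thus $\kappa_2$ is detected only for $\xi>6$. The value $\kappa_1=\sigma^2/4$ was found in \cite{C1,DSS}, and Collin \cite{C2} proved that $\cL(k)\sim\sigma^2/(4k)$ whenever $\sigma^2<\infty$. In the same generality he computed, to order $k^{-2}$, the difference between $\cL$ and its zero temperature analog. This gave him an expression for $\kappa_2$ under the hypotheses of \cite{CGGH}.

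\subsection{The main result}
We use two conditions on the characteristic function of $z$:
\begin{itemize}
\item[(C)] $\limsup_{|t|\to\infty}|\phi(it)|<1$;
\item[(D)] $\phi(it)\ne1$ for $t\neq0$, and $\log|1-\phi(it)|=o(|t|)$ for $|t|\to\infty$.
\end{itemize}
Cram\'er's condition (C) follows from the density assumption of \cite{CGGH}, and it implies (D). Condition (D) also holds if $\zeta$ has two atoms whose ratio is irrational and not a Liouville number, since $1-\Re\phi(it)$ is then bounded below by a power of $1/|t|$ for large $|t|$.

\begin{theorem}\label{th:main}
Assume $m=0$ and $\sigma^2\in(0,\infty)$, and define $\kappa(k)$ by
\begin{equation}\label{eq:kappak}
\cL(k)=\frac{\sigma^2/4}{k+\kappa(k)} .
\end{equation}
\begin{enumerate}
\item The limit $\kappa:=\lim_{k\to\infty}\kappa(k)$ exists in $(-\infty,+\infty]$. It is finite if and only if $\E|z|^3<\infty$.
\item If {\rm(D)} holds and $\E|z|^\xi<\infty$ for a real $\xi\ge3$, then
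\begin{equation}\label{eq:main2}
\kappa(k)=\kappa-\frac1{6\sigma^2}\E\big[(|z|-2k)_+^3\big]+o\big(k^{2-\xi}\big).
\end{equation}
In particular \eqref{eq:GG} holds with $R(k)=o(k^{1-\xi})$.
\item If {\rm(C)} holds and $z$ has exponential tails, there is a largest $\rho_*\in(0,1]$ such that $\phi(s)$ is defined and different from $1$ for $|\Re s|<\rho_*$, $s\ne0$. For every $\rho<\rho_*$ we have $\kappa(k)=\kappa+O(\gep^{2\rho})$.
\end{enumerate}
\end{theorem}

A formula for $\kappa$ is given in \eqref{eq:kappa}.

\begin{rem}\upshape
It is asked in \cite[Sec.~1.2]{CGGH} whether $k^2(\cL(k)-\kappa_1/k)$ can be unbounded if $\E|z|^5=\infty$. By (1), for finite variance this happens exactly when $\E|z|^3=\infty$.

The exponent $1-\xi$ in (2) cannot be improved. Indeed, suppose that (D) holds and that $\Pp(|z|>x)$ is of order $x^{-\gamma}$, $\gamma>3$. Then \eqref{eq:main2} with $\xi$ slightly below $\gamma$ shows that $R(k)$ is exactly of order $k^{1-\gamma}$.

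For Gaussian disorder with $\sigma^2\le2\pi$ we have $\rho_*=1$, so (3) allows every $\eta<2$. The error in the solvable weak disorder limit is $O(\gep^2)$ \cite{CGG}.
\end{rem}

Some arithmetic condition is necessary in (2) and (3):

\begin{theorem}\label{th:binary}
If $\Pp(z=d)=\Pp(z=-d)=1/2$ for some $d>0$, then
\begin{equation}
\kappa(k)=\kappa-\frac{\Theta(k)}k+o\Big(\frac1k\Big),
\end{equation}
where $\Theta\geq0$, given in \eqref{eq:Theta}, is continuous, $d/2$-periodic and not constant. In particular no choice of $\kappa_1,\kappa_2$ in \eqref{eq:GG} gives $R(k)=o(k^{-3})$.
\end{theorem}

A periodic term of order $k^{-3}$ has been predicted in the physical literature, see \cite{LFN} and the discussion in \cite[Sec.~1.4]{C2}.

\subsection{Leaving the balanced point}
For $K\ge2$ let $\cF_K$ be the set of laws such that $\E[e^{|z|/K}]\le K$ and $|\phi(it)|\le1-1/K$ for $|t|\ge1$. A law as in Theorem~\ref{th:main}(3) belongs to some $\cF_K$, together with its small translates. The next result embeds \eqref{eq:GG} in a formula that holds with no relation between $m$ and $k$.

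\begin{theorem}\label{th:window}
There are positive constants $m_0,k_0,\eta,C$, depending only on $K$, with the following property. If $\zeta\in\cF_K$ and $0<|m|\le m_0$, then $\phi(\alpha)=1$ has a real solution $\alpha\ne0$, and there is $\kappa_\zeta\in[-C,C]$ such that for $k\ge k_0$
\begin{equation}\label{eq:window}
\cL(k)=\frac{-m}{\exp\big(2\alpha(k+\kappa(k))\big)-1}\qquad\text{with}\qquad|\kappa(k)-\kappa_\zeta|\le C\gep^{\eta}.
\end{equation}
For $m=0$ the same bound holds with $\kappa(k)$ defined by \eqref{eq:kappak}. The map $\zeta\mapsto\kappa_\zeta$ is weakly continuous on $\cF_K\cap\{|m|\le m_0\}$.
\end{theorem}

Finally we treat an arbitrary fixed $\alpha>0$. Negative $\alpha$ reduces to this case, since replacing $Z$ by $1/Z$ changes $\cL$ into $\cL-m$.

\begin{theorem}\label{th:DH}
Assume that $\E[Z^\alpha]=1$ and $\E[Z^\alpha(\log Z)_+]<\infty$ for some $\alpha>0$, and that $\zeta$ is not supported by $d\mathbb Z$ for any $d$. Set $S:=\sum_{j\ge1}Z_1\cdots Z_j$ and
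\begin{equation}
C_Z:=\frac{\big(\E[(1+S)^\alpha-S^\alpha]\big)^2}{\alpha\,\E[Z^\alpha\log Z]}\in(0,\infty).
\end{equation}
There are real numbers $l_j$ such that for $\gep\searrow0$
\begin{equation}
\cL=\sum_{1\le j<\alpha}l_j\gep^{2j}+\big(C_Z+o(1)\big)\gep^{2\alpha}\times
\begin{cases}\pi/\sin(\pi\alpha)&\text{if }\alpha\notin\mathbb N,\\
2(-1)^{\alpha+1}\log(1/\gep)&\text{if }\alpha\in\mathbb N.\end{cases}
\end{equation}
\end{theorem}

This is the expansion conjectured on the basis of \cite{DH}, see \cite[Sec.~1.1]{Ha}. It was proven in \cite{GGG} for $\alpha<1$ and $Z$ with a $C^1$ density compactly supported in $(0,\infty)$. For $\alpha\ge1$, Havret \cite{Ha} obtained the polynomial part and bounds on the rest. The new point is the identification of the singular term, which is listed as an open problem in \cite{GG}.

\subsection{The strategy of proof}
The works \cite{GGG,GG,CGGH} build an approximation of the invariant probability of the projective chain, and then bound its distance from the true one. We keep the true invariant probability and choose test functions instead. The chain behaves like a random walk confined to $(-k,k)$, and $\cL$ is the mean push it receives from an edge. A logarithmic transform $\psi$ of the invariant measure at one edge solves a Poisson equation for the dynamics at the \emph{opposite} edge. Testing stationarity against the two functions of this type, and against $x^2$, gives the exact identity \eqref{eq:exact} for $\kappa(k)$. No estimate on the speed of convergence to equilibrium is needed. Moreover $\psi$ involves the edge measure only through its convolution with an analytic kernel, and this is why no density is needed.

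\subsection{More on the literature and organization of the paper}
Several ingredients have precedents. Quadratic and exponential test functions are standard for the loss rate of processes with two reflecting barriers \cite{AP,AA}. Logarithmic transforms of invariant measures are used in the exact solutions of \cite{NL}. The edge measure is that of the critical random difference equation \cite{BBE}, and its tail is studied through a Poisson equation in \cite{BBD}. Shifting contours in Mellin integrals follows \cite{CLNP,GGG,GG}, and weighted Fourier algebras are a classical tool of renewal theory. The functional form in \eqref{eq:window} is suggested by the weak disorder limit \cite{CGG}.

We do not treat infinite variance in the balanced case, or lattice laws in Theorem~\ref{th:DH}. When (D) fails we give a rate only in the case of Theorem~\ref{th:binary}.

Section~\ref{sec:chain} contains the basic identities and the construction of $\psi$. Parts (1) and (2) of Theorem~\ref{th:main} are proven in Section~\ref{sec:bal}, and part (3) and Theorem~\ref{th:window} in Section~\ref{sec:exp}. Theorems~\ref{th:binary} and \ref{th:DH} are proven in Sections~\ref{sec:bin} and \ref{sec:DH}.

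\section{The Markov chain and its edges}\label{sec:chain}

From now on $k\ge1$, and $C$ is a positive constant that may change from line to line. For a measure or a density $f$ we set $\tilde f(s):=\int e^{sx}f(\mathrm dx)$. We also set
\[
\ell(x):=\log(1+e^x),\qquad q:=\ell''.
\]
Then $\ell(x)-\ell(-x)=x$ and $0<\ell'(x)\le\ell(x)\le\min(e^x,|x|+1)$. The function $q$ is the logistic density, whose Fourier transform is $\hat q(t)=\pi t/\sinh(\pi t)$.

\subsection{Three identities for the main chain}
The matrix $M(\gep,Z)$ sends the vector $(1,e^x)^{\mathtt T}$ to $e^{\ell(x-k)}(1,e^{z+h_k(x)})^{\mathtt T}$, where
\[
h_k(x):=x+\ell(-k-x)-\ell(x-k).
\]
This function is odd and increasing, its range is $(-k,k)$, and $\sup h_k'<1$. So the chain $x\mapsto z+h_k(x)$ has a unique invariant probability. Let $X$ have this law and put
\[
W:=h_k(X),\qquad a:=\ell(-k-X),\qquad b:=\ell(X-k).
\]
Then $X$ is distributed like $W+z$, with $z$ independent of $W$, and
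\begin{equation}\label{eq:ab}
X=W+b-a,\qquad ab\le e^{-2k},\qquad[W-a,W+b]\subset[-|X|-1,|X|+1].
\end{equation}
Applying $n$ matrices to $(1,e^X)^{\mathtt T}$ gives the Furstenberg formula $\cL=\E[b]$, because the entries are positive and $\E|X|<\infty$. We introduce the functionals
\[
A[f(t)]:=\E\int_{W-a}^Wf(t)\dd t,\qquad B[f(t)]:=\E\int_W^{W+b}f(t)\dd t .
\]
Objects attached to the law of $-z$ carry a star. Since $h_k$ is odd, $A^*[f(t)]=B[f(-t)]$.

\begin{lemma}\label{th:id}
\begin{enumerate}
\item $B[1]=\cL$ and $A[1]=\cL-m$.
\item If $f\in C^2$ and $\sup_{|t|\le k+|z|+1}(|f|+|f'|+|f''|)(t)$ is integrable, then
\[
\E[f(W+z)-f(W)]=B[f'(t)]-A[f'(t)]-\E\int_0^a\!\!\int_0^bf''(W-u+v)\dd v\dd u .
\]
\item If $\psi\in C^1$ is increasing and
\begin{equation}\label{eq:Poisson}
\E\,\psi(\ell(w-z))=\psi(w)+1\qquad\text{for every }w\in\R,
\end{equation}
then $A[\psi'(k-t)]=1$. Likewise $B[(\psi^*)'(k+t)]=1$ if $\psi^*$ has the same properties for $-z$.
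\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\E[b-a]=\E[X-W]=m$. In (2) the double integral equals $f(W+b)+f(W-a)-f(W)-f(X)$, and it suffices to take expectations. For (3), we have $k-W+a=k-X+b=\ell(k-X)$. Hence
\[
A[\psi'(k-t)]=\E\,\psi(\ell(k-W-z))-\E\,\psi(k-W)=1.\qedhere
\]
\end{proof}

\subsection{An a priori bound near the edge}
We work in either of two settings.
\begin{itemize}
\item[(S0)] $m=0$ and $\sigma^2\in(0,\infty)$. We put $\alpha:=0$.
\item[(S1)] There are $0<\rho<\rho'<1$ and $K_1$ such that $\E[e^{\rho'|z|}]\le K_1$, the analytic function $(\phi(s)-1)/s$ has a real zero $\alpha$ with $|\alpha|\le\min(\rho/5,(1-\rho)/2)$, and
\[
\Big|\frac{\phi(s)-1}{s(s-\alpha)}\Big|\ge\frac1{K_1(1+|s|^2)}\qquad\text{for }|\Re s|\le\rho .
\]
\end{itemize}
In (S1) all constants depend only on $\rho,\rho',K_1$. Both settings are preserved by $z\mapsto-z$, with $\alpha^*=-\alpha$.

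The function $e_\alpha(u):=\int_0^ue^{-\alpha v}\dd v$ satisfies $\E\,e_\alpha(u-z)=e_\alpha(u)$. Therefore
\[
\chi(u):=\E[e_\alpha(u-z)_+]-e_\alpha(u)_+=
\begin{cases}\E[e_\alpha(u-z)_+]&\text{if }u\le0,\\ \E[e_\alpha(u-z)_-]&\text{if }u\ge0.\end{cases}
\]
This function is nonnegative, Lipschitz and maximal at $0$. Let $D:=\int\chi$. In (S0) we have $\int|u|^{\xi-2}\chi(u)\dd u=\E|z|^\xi/(\xi(\xi-1))$ for $\xi\geq 2$, so $D=\sigma^2/2$. In (S1) we have $\chi(u)\le Ce^{-\rho'|u|}$. Since $\chi''+\alpha\chi'=\zeta-\delta_0$ as distributions,
\begin{equation}\label{eq:chi}
\tilde\chi(s)=\frac{\phi(s)-1}{s(s-\alpha)},\qquad \alpha D=-m,\qquad D^*=D,
\end{equation}
where $s$ is imaginary in (S0) and $|\Re s|\le\rho$ in (S1). In both settings $\chi\ge1/C$ on $[-1/C,1/C]$. In (S1) this follows from $D\ge1/K_1$, the exponential bound and the Lipschitz bound $|\chi'|\le K_1$.

Let $Y:=k+X$. Let $\nu_k$ and $\mu_k$ be the laws of $Y$ and of $k+W$, both divided by $A[1]$. Then $\mu_k$ is carried by $[0,2k]$, $\nu_k=\mu_k*\zeta$ and $\int\ell(-y)\nu_k(\mathrm dy)=1$. As $t$ runs over $[W-a,W]$, the point $k+t$ runs over $[Y-b,\ell(Y)-b]$, and $0\le b\le\ell(Y)$. Thus
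\begin{equation}\label{eq:Abound}
|A[f(k+t)]|\le A[1]\int\ell(-y)\sup_{|u|\le|y|+1}|f(u)|\,\nu_k(\mathrm dy).
\end{equation}

\begin{lemma}\label{th:apriori}
For every $k\ge1$ and $x\in\R$ we have $\mu_k([x,x+1])\le Ce^{|\alpha x|}$ and $\nu_k([x,x+1])\le C\vartheta(x)$. Here $\vartheta(x):=\Pp(z\le x+1)$ in {\rm(S0)}, and $\vartheta(x):=\min(e^{|\alpha|x},e^{\rho'x})$ in {\rm(S1)}.
\end{lemma}

\begin{proof}
Let $N:=A[e^{\alpha(k+t)}]/A[1]<\infty$. By stationarity and $X\ge W-a$,
\[
\E\,\chi(x-k-W)=\E\big[e_\alpha(x-k-X)_+-e_\alpha(x-k-W)_+\big]\le A[e^{-\alpha(x-k-t)}].
\]
That is, $\chi*\mu_k(x)\le Ne^{-\alpha x}$. This gives the bound on $\mu_k$ with $CN$ in place of $C$. The bound on $\nu_k=\mu_k*\zeta$ follows, again with $CN$: for $x\le0$ in (S1), use $\nu_k((-\infty,x])\le e^{\rho'x}\phi(-\rho')\tilde\mu_k(-\rho')$.

In (S0) we have $N=1$. In (S1), \eqref{eq:Abound} and the Cauchy--Schwarz inequality for the probability $\ell(-y)\nu_k(\mathrm dy)$ give
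\[
N^2\le C\int\ell(-y)e^{\rho|y|}\nu_k(\mathrm dy)\le CN ,
\]
so $N\le C$.
\end{proof}

We have $1/A[1]=\mu_k([0,2k])$ and $A[1]\le\E\,\ell(-z)$. The lemma and its starred version therefore yield
\begin{equation}\label{eq:rough}
\frac{e^{-2|\alpha|k}}{Ck}\le\min(\cL,\cL-m)\le\max(\cL,\cL-m)\le C .
\end{equation}

\subsection{The edge measure and its logarithmic transform}
Call a continuous function $f$ \emph{tame} if $\sum_{j\in\mathbb Z}\vartheta(j)\sup_{[j,j+1]}|f|<\infty$. In (S0), the function $\ell(-y)(1+|y|)^\beta$ is tame if $\beta\ge0$ and $\E[z_-^{\beta+2}]<\infty$. In (S1), $\ell(-y)e^{\rho|y|}$ is tame.

\begin{proposition}\label{th:edge}
Every sequence $k\to\infty$ has a subsequence along which $\mu_k$ and $\nu_k$ converge vaguely to measures $\mu$ and $\nu$, and $\int f\dd\nu_k\to\int f\dd\nu$ for all tame $f$. The limits obey the bounds of Lemma~\ref{th:apriori}, and
\begin{equation}\label{eq:inv}
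\nu=\mu*\zeta,\qquad\mu=\nu\circ\ell^{-1},\qquad\int\ell(-y)\nu(\mathrm dy)=1 .
\end{equation}
The function $\psi(w):=\int\ell(w-y)\nu(\mathrm dy)$ is $C^1$, increasing, and solves \eqref{eq:Poisson}.
\end{proposition}

\begin{proof}
Lemma~\ref{th:apriori} and dominated convergence give the convergence statements, and the first and third identities in \eqref{eq:inv}. Let $f$ be continuous with compact support. Then
\[
\int f\dd\mu_k=\int f(\ell(y)-\ell(y-2k))\nu_k(\mathrm dy).
\]
For large $k$ the integrand vanishes on a fixed half-line $[y_0,\infty)$, and it converges uniformly to the tame function $f\circ\ell$. This proves the second identity.

The function $\psi$ is finite and $C^1$ because $\ell'(w-y)\le\ell(w-y)\le e^{w_+}\ell(-y)$. Finally, \eqref{eq:inv} gives $\psi(w)=\E\int\ell(w-z-\ell(y))\nu(\mathrm dy)$, and \eqref{eq:Poisson} follows from
\[
\ell(x-\ell(y))=\log\frac{1+e^x+e^y}{1+e^y}=\ell(\ell(x)-y)-\ell(-y).\qedhere
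\]
\end{proof}

We will use the function $\omega(t):=\nu(\{y:y<t<\ell(y)\})$. It satisfies
\begin{equation}\label{eq:omega}
\int f(t)\omega(t)\dd t=\int\Big(\int_y^{\ell(y)}f(t)\dd t\Big)\nu(\mathrm dy),
\end{equation}
so it is a probability density. We also put $F(x):=\mu((-\infty,x])$ and note that $\psi'=q*\zeta*F$. In (S0), \eqref{eq:inv} gives
\begin{equation}\label{eq:conv}
\chi*\mu(x)=\int\big[(x-y)_+-(x-\ell(y))_+\big]\nu(\mathrm dy)=\int_{-\infty}^x\omega(t)\dd t .
\end{equation}

\begin{lemma}\label{th:unique}
In {\rm(S0)} we have $F(x)\sim x/D$ for $x\to\infty$, and $\nu$ does not depend on the subsequence.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:conv} over $[0,x]$ we get $\int\chi(u)(F(x-u)-F(-u))\dd u\sim x$. By Lemma~\ref{th:apriori},
\[
|F(x-u)-F(-u)-F(x)|\le C(1+\min(|u|,x)).
\]
Dominated convergence gives $DF(x)\sim x$, and then $D\psi'(w)\sim w$ for $w\to\infty$.

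Differentiating \eqref{eq:Poisson} we find $\psi'(w)=\E[\ell'(w-z)\psi'(\ell(w-z))]$. By iteration $\psi'(w)=\E[J_n\psi'(V_n)]$, where $V_0=w$, $V_n=\ell(V_{n-1}-\log Z_n)$ and
\[
J_n=\frac{\partial V_n}{\partial w}=\Big(1+e^{-w}\sum_{j=1}^nZ_1\cdots Z_j\Big)^{-1}.
\]
A centered random walk is recurrent, so $\E[J_n]\to0$.

Let $\psi_1$ and $\psi_2$ come from two subsequences. Their derivatives are positive, increasing and equivalent at $+\infty$. So for each $\delta>0$ we have $|\psi_1'-\psi_2'|\le\delta\psi_1'+C_\delta$ on $\R$. It follows that
\[
|\psi_1'-\psi_2'|(w)\le\delta\psi_1'(w)+C_\delta\E[J_n]
\]
for every $n$, and therefore $\psi_1'=\psi_2'$. But $e^{-w}\psi'(w)=\int(e^w+e^y)^{-1}\nu(\mathrm dy)$ is a Stieltjes transform, so it determines $\nu$.
\end{proof}

\section{The exact identity and the proof of the polynomial estimates}\label{sec:bal}

In this section we assume (S0), so $A[1]=B[1]=\cL$ and $2\kappa(k)=D/\cL-2k$. Lemma~\ref{th:id}(2) with $f(t)=t^2/2$ reads
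\begin{equation}\label{eq:quad}
D=B[t]-A[t]-\E[ab].
\end{equation}
By \eqref{eq:ab} and \eqref{eq:rough} we have $\E[ab]/\cL=O(ke^{-2k})$.

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let $g(y):=(y^2-\ell(y)^2)/2$. Then
\[
-A[k+t]=-\E\int_{Y-b}^{\ell(Y)-b}u\dd u=\E[g(Y)+ab],
\]
and there is a starred formula for $-B[k-t]$. So \eqref{eq:quad} becomes
\[
2\kappa(k)=\int g\dd\nu_k+\int g\dd\nu_k^*+\frac{\E[ab]}{\cL}.
\]
We have $|g(y)|\le\ell(-y)(1+|y|)$, and $g(y)\sim y^2/2$ for $y\to-\infty$. If $\E[z_-^3]<\infty$, then $g$ is tame, and $\int g\dd\nu_k\to\int g\dd\nu\in\R$ by Proposition~\ref{th:edge} and Lemma~\ref{th:unique}. If $\E[z_-^3]=\infty$, Lemma~\ref{th:unique} gives
\[
\int y_-^2\,\nu(\mathrm dy)\ge\E\big[(z_-/2)^2F(z_-/2)\big]=\infty .
\]
In this case $g_-$ is still tame, while $\liminf\int g_+\dd\nu_k\ge\int g_+\dd\nu=\infty$. The same reasoning applies to $\nu^*_k$, with $z_+$ in place of $z_-$. In all cases
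\begin{equation}\label{eq:kappa}
\lim_{k\to\infty}\kappa(k)=\kappa=\frac14\int\big(y^2-\ell(y)^2\big)(\nu+\nu^*)(\mathrm dy),
\end{equation}
and this is finite exactly when $\E|z|^3<\infty$.
\end{proof}

For finer estimates we use $\psi$. Given any two numbers $c$ and $c^*$, write
\[
D\psi'(w)=w+c+r(w),\qquad D(\psi^*)'(w)=w+c^*+r^*(w).
\]
Lemma~\ref{th:id}(3) says that $D=A[k-t+c+r(k-t)]$ and $D=B[k+t+c^*+r^*(k+t)]$. Adding these two equations and subtracting \eqref{eq:quad}, we obtain the exact identity
\begin{equation}\label{eq:exact}
2\kappa(k)=c+c^*+\frac{A[r(k-t)]+B[r^*(k+t)]+\E[ab]}{\cL}.
\end{equation}
What matters here is the size of $r$ and $r^*$ near $2k$.

\begin{proposition}\label{th:rpoly}
Under the hypotheses of Theorem~\ref{th:main}(2), $r'$ is bounded, and $c$ can be chosen so that for $w\to\infty$
\[
r(w)=-\frac{\E[(z-w)_+^3]}{3\sigma^2}+o(w^{2-\xi}),\qquad r'(w)=o(w^{2-\xi}).
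\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
We have
\[
|r(k-t)-r(2k)|\le|k+t|\Big(\sup_{w\ge k}|r'(w)|+C\mathbf 1_{t>0}\Big).
\]
For $t\in[W-a,W]$ we know that $|k+t|\le|Y|+1$, and $t>0$ forces $Y>k$. Since $\ell(-y)(1+|y|)$ is tame, Lemma~\ref{th:apriori} gives
\[
A[r(k-t)]/\cL=r(2k)+o(k^{2-\xi})+O(ke^{-k}).
\]
Inserting this and its starred version into \eqref{eq:exact}, we obtain \eqref{eq:main2} with $\kappa=(c+c^*)/2$. The bound on $R$ follows because $\E[(|z|-2k)_+^3]=o(k^{3-\xi})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{th:rpoly}]
Put $\beta:=\xi-2\ge1$ and $p:=\chi/D$. For $\gamma\ge0$ let $L^1_\gamma:=L^1((1+|x|)^\gamma\dd x)$, and let $\cA_\gamma$ be its image under the Fourier transform. Each $\cA_\gamma$ is an algebra, and $\cA_0$ contains the Sobolev space $H^1(\R)$. If $\gamma\ge1$, $f\in\cA_0$ and $f'\in\cA_{\gamma-1}$, then $f\in\cA_\gamma$. The probability densities $p$ and $\omega$ belong to $L^1_\beta$; for $\omega$ this follows from \eqref{eq:omega}.

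\smallskip
\emph{Step 1: there is $\theta\in L^1_\beta$ with $\theta*p=q$.}
By \eqref{eq:chi}, $\hat p(t)=(1-\phi(it))/(Dt^2)$. This function has a bounded continuous derivative. By (D) it has no zeros and $1/|\hat p(t)|=e^{o(|t|)}$. Consider the statement
\begin{itemize}
\item[$(\mathrm P_\gamma)$] $Q/\hat p^{\,j}\in\cA_\gamma$ for every integer $j\geq 1$ and every smooth $Q$ that decays exponentially together with each of its derivatives.
\end{itemize}
These functions are in $H^1$, so $(\mathrm P_0)$ holds. Now $\hat p\,'\in\cA_{\beta-1}$ and
\[
(Q/\hat p^{\,j})'=Q'/\hat p^{\,j}-j\,\hat p\,'\,Q/\hat p^{\,j+1}.
\]
So $(\mathrm P_{\gamma-1})$ implies $(\mathrm P_\gamma)$ for $1\le\gamma\le\beta$. We get $(\mathrm P_1)$, hence $(\mathrm P_\gamma)$ for all $\gamma\in[0,1]$, and then $(\mathrm P_\beta)$ by induction. It suffices to take $\hat\theta:=\hat q/\hat p$.

\smallskip
\emph{Step 2: a formula for $r$.}
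Let $\Omega:=\theta*\zeta*\omega\in L^1_\beta$. Its integral is one. By \eqref{eq:conv}, $\chi*F(x)=\int(x-t)_+\omega(t)\dd t$. Therefore
\[
D\psi'(w)=\theta*\zeta*\chi*F(w)=\int(w-u)_+\Omega(u)\dd u .
\]
Fubini's Theorem applies because $F$ grows linearly and the other factors have a first moment. Set $T_f(w):=\int(u-w)_+f(\mathrm du)$ and choose $c:=-\int u\,\Omega(u)\dd u$. Then $r=T_\Omega$, and $r'(w)=-\int_w^\infty\Omega$ is bounded and $o(w^{-\beta})$.

\smallskip
\emph{Step 3: the tail.}
Let $f_1,f_2$ be signed measures of total mass one, with finite absolute moments of order $\beta$. We claim that
\begin{equation}\label{eq:T}
T_{f_1*f_2}(w)=T_{f_1}(w)+T_{f_2}(w)+o(w^{-\beta}).
\end{equation}
For $w>0$, the function $(u+v-w)_+-(u-w)_+-(v-w)_+$ is $1$-Lipschitz in each of $u$ and $v$, and it vanishes if $uv=0$. So its modulus is at most $\min(|u|,|v|)$. It also vanishes if $\max(|u|,|v|)\le w/2$. Integration against $f_1\otimes f_2$ gives \eqref{eq:T}.

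Applying \eqref{eq:T} to both sides of $p*\Omega=q*\zeta*\omega$, we find
\[
T_p+T_\Omega=T_q+T_\zeta+T_\omega+o(w^{-\beta}).
\]
Here $T_\zeta(w)=o(w^{1-\xi})$, and $T_q$ decays exponentially. So does $T_\omega$, by \eqref{eq:omega} and Lemma~\ref{th:apriori}. Finally $T_p(w)=\E[(z-w)_+^3]/(6D)$ by direct integration.
\end{proof}

\section{Exponential estimates at and near the balanced point}\label{sec:exp}

We first check that (S1) covers the cases we need.

\begin{lemma}\label{th:S1}
\begin{enumerate}
\item There are $m_0,\rho,\rho',K_1$, depending only on $K$, such that {\rm(S1)} holds for all $\zeta\in\cF_K$ with $|m|\le m_0$.
\item Under the hypotheses of Theorem~\ref{th:main}(3), $\rho_*$ is well defined, and {\rm(S1)} holds with $\alpha=0$ for every $\rho\in(0,\rho_*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $\rho'=1/K$ and let $u(s):=(\phi(s)-1)/s$. Then $u(0)=m$ and $2u'(0)\ge\sigma^2\ge1-|\phi(i)|^2\ge1/K$. So $\Re u'\ge1/(4K)$ on a disc $|s|\le2s_0$, with $s_0=s_0(K)$. If $|m|$ is small, $u$ has a real zero $\alpha$ with $|\alpha|\le4K|m|$, and $|u(s)/(s-\alpha)|\ge1/(4K)$ on this disc.

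The elementary inequality $1-|\phi(2it)|^2\le4(1-|\phi(it)|^2)$ gives $|\phi(it)|\le1-1/C$ for $|t|\ge s_0$. Also $|\phi'|\le C$ for $|\Re s|\le1/(2K)$. So if $\rho\le s_0$ is small enough, $|\phi(s)|\le1-1/C$ for $|\Re s|\le\rho$ and $|\Im s|\ge s_0$. It remains to take $m_0$ small.

(2) The law belongs to some $\cF_K$, so $\rho_*>0$ by (1). Fix $\rho<\rho'<\rho_*$. By compactness we only need to exclude that $\phi(x_j+it_j)\to1$ with $x_j\to x\in[-\rho,\rho]$ and $|t_j|\to\infty$. In that case a subsequence of $\phi(\cdot+it_j)-1$ converges locally uniformly in $|\Re s|<\rho'$, by Montel's Theorem. The limit vanishes at $x$, so it vanishes identically by Hurwitz's Theorem. Then $\phi(it_j)\to1$ along the subsequence, which contradicts (C).
\end{proof}

In (S1) we fix any limits $\nu$ and $\nu^*$ provided by Proposition~\ref{th:edge}.

\begin{proposition}\label{th:rexp}
In {\rm(S1)} there is $c\in[-C,C]$ such that
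\[
D\psi'(w)=e_\alpha(w+c)+r(w)\qquad\text{with }|r(w)|\le Ce^{-\rho w}\text{ for all }w\in\R .
\]
Moreover $|A[r(k-t)]|\le Ce^{-2\rho k}A[1]$.
\end{proposition}

\begin{proof}
By \eqref{eq:omega} and Lemma~\ref{th:apriori}, $\int e^{\rho|t|}\omega(t)\dd t\le C$. For $\Re s=-\rho$ the transforms of $\mu$ and $\nu$ converge absolutely. There \eqref{eq:inv} and \eqref{eq:omega} give $\tilde\nu=\phi\tilde\mu$ and $s\tilde\omega=\tilde\mu-\tilde\nu$. Hence
\begin{equation}\label{eq:mutilde}
\tilde\mu(s)=\frac{s\,\tilde\omega(s)}{1-\phi(s)} .
\end{equation}
For $-1<\Re s<0$ we have $\int e^{sx}\ell'(x)\dd x=-\pi/\sin(\pi s)$. Since $\psi'=\ell'*\nu$, Laplace inversion yields
\begin{equation}\label{eq:Mellin}
\psi'(w)=\frac1{2\pi i}\int_{\Re s=-\rho}\frac{\pi s}{\sin(\pi s)}\,\frac{\phi(s)\tilde\omega(s)}{\phi(s)-1}\,e^{-sw}\dd s .
\end{equation}
The integrand is $H(s)e^{-sw}/(s(s-\alpha))$, where
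\[
H(s):=\frac{\pi s}{\sin(\pi s)}\,\frac{\phi(s)\tilde\omega(s)}{\tilde\chi(s)} .
\]
By (S1), $H$ is continuous on the strip $|\Re s|\le\rho$, analytic inside, and bounded by $Ce^{-|\Im s|}$. Moving the contour to $\Re s=\rho$ we get
\[
\psi'(w)=\frac{H(0)-H(\alpha)e^{-\alpha w}}{\alpha}+O(e^{-\rho w}),
\]
where the fraction means $H(0)w-H'(0)$ if $\alpha=0$. We have $H(0)=1/D$. We also have $H\ge1/C$ on $[-\rho,\rho]$, by Jensen's inequality for $\phi$ and $\tilde\omega$. So the first claim holds with $c:=-\int_0^1(H'/H)(\alpha x)\dd x$, which is bounded by Cauchy's estimate. The second claim follows from $|r(k-t)|\le Ce^{-2\rho k}e^{\rho(k+t)}$, \eqref{eq:Abound} and Lemma~\ref{th:apriori}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(3)]
By Lemma~\ref{th:S1}(2) we may insert Proposition~\ref{th:rexp} and its starred version into \eqref{eq:exact}. This gives $2\kappa(k)=c+c^*+O(e^{-2\rho k})$.
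\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:window}]
We use Lemma~\ref{th:S1}(1), and we set $\eta:=\rho$ and $\kappa_\zeta:=(c+c^*)/2$. For $m=0$ the previous proof applies, with uniform constants. Let $m\ne0$, so that $\alpha\neq 0$. Multiply the two identities of Lemma~\ref{th:id}(3) by $\alpha D=-m$. By Proposition~\ref{th:rexp} and Lemma~\ref{th:id}(1) they become
\begin{align*}
e^{-\alpha(k+c)}A[e^{\alpha t}]&=\cL+\alpha A[r(k-t)]=\cL\,\big(1+O(|\alpha|e^{-\rho k})\big),\\
e^{\alpha(k+c^*)}B[e^{\alpha t}]&=\cL-m-\alpha B[r^*(k+t)]=(\cL-m)\big(1+O(|\alpha|e^{-\rho k})\big).
\end{align*}
The error terms come from \eqref{eq:rough} and $|\alpha|\le\rho/5$. In particular $A[e^{\alpha t}]\ge e^{-3|\alpha|k}/(Ck)$ for $k\ge k_0$.

Next, Lemma~\ref{th:id}(2) with $f(t)=e^{\alpha t}/\alpha$ and \eqref{eq:ab} give
\[
\big|B[e^{\alpha t}]-A[e^{\alpha t}]\big|\le C|\alpha|e^{-2k+|\alpha|k}.
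\]
So $B[e^{\alpha t}]/A[e^{\alpha t}]=1+O(|\alpha|e^{-\rho k})$. Dividing the two identities, we find
\[
\log\frac{\cL-m}{\cL}=2\alpha\big(k+\kappa_\zeta+O(e^{-\rho k})\big),
\]
which is \eqref{eq:window}.

For the continuity, note that $D/\cL=e_{-\alpha}(2k+2\kappa(k))$ for all $|m|\le m_0$. On $\cF_K$, weak convergence implies convergence of $\phi$ near $0$, hence of $\alpha$ and $D$. It also implies convergence in the Wasserstein-$1$ distance. For this distance $\cL(k)$ is $1$-Lipschitz, as one sees by coupling the matrices and comparing their positive entries. So $\kappa(k)$ is continuous in $\zeta$, and so is its uniform limit $\kappa_\zeta$.
\end{proof}

\section{Two-valued disorder: the proof of Theorem~\ref{th:binary}}\label{sec:bin}

We are in (S0), with $\phi(s)=\cosh(ds)$ and $D=d^2/2$. Starred and unstarred objects coincide. By Lemma~\ref{th:apriori}, $\tilde\omega$ is analytic for $\Re s<1$ and bounded for $|\Re s|\le1/2$. The derivation of \eqref{eq:mutilde} is valid for all $\Re s<0$, and that of \eqref{eq:Mellin} is valid with $\rho=1/2$.

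The zeros of $\phi-1$ are the points $i\tau_n$, with $\tau_n:=2\pi n/d$, and $\phi(s)-1\sim D(s-i\tau_n)^2$ near each of them. On the other hand $|\tilde\mu(x+i\tau_n)|\le\tilde\mu(x)=O(1/|x|)$ for $x\nearrow0$. So \eqref{eq:mutilde} forces $\tilde\omega(i\tau_n)=0$ for $n\ne0$. We introduce the bounded sequence
\[
\omega_n:=\tilde\omega'(i\tau_n)=\int te^{i\tau_nt}\omega(t)\dd t,\qquad\omega_{-n}=\overline{\omega_n}.
\]

\begin{lemma}\label{th:nonzero}
There is $n\ge1$ such that $\omega_n\ne0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:binary}]
Move the contour in \eqref{eq:Mellin} to $\Re s=1/2$. We do this along horizontal segments at heights that are odd multiples of $\pi/d$, where $\phi\le-1$. The pole at $0$ is double and the others are simple. So, for a suitable $c$,
\[
r(w)=-\sum_{n\ne0}\hat q(\tau_n)\omega_ne^{-i\tau_nw}+O(e^{-w/2}).
\]
Put $u_n:=A[e^{i\tau_n(k+t)}]/\cL$ and $v_n:=A[(k+t)e^{i\tau_n(k+t)}]/\cL$. By \eqref{eq:exact} and \eqref{eq:Abound},
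\begin{equation}\label{eq:kappabin}
\kappa(k)=c-\sum_{n\ne0}\hat q(\tau_n)\omega_ne^{-2i\tau_nk}u_n+O(e^{-k}).
\end{equation}
Both $u_n$ and $v_n$ are bounded uniformly in $n$ and $k$. Moreover
\[
v_n=\int\Big(\int_{y-\ell(y-2k)}^{\ell(y)-\ell(y-2k)}xe^{i\tau_nx}\dd x\Big)\nu_k(\mathrm dy)\xrightarrow{k\to\infty}\omega_n ,
\]
since the inner integral converges locally uniformly and is bounded by the tame function $\ell(-y)(1+|y|)$.

Let $n\ne0$, $s=i\tau_n$ and $f(t):=(t-k)e^{s(k+t)}$. Then $\E f(t+z)=f(t)$ for all $t$. Lemma~\ref{th:id}(2) and the symmetry give
\[
(1-2ks)u_n+sv_n=e^{2ks}(u_{-n}-sv_{-n})+O(n^2k^2e^{-2k}).
\]
This shows first that $|u_n|\le C|n|/k$. It then shows that $2ku_n=\omega_n+e^{2i\tau_nk}\overline{\omega_n}+o(1)$ for each $n$. By dominated convergence in \eqref{eq:kappabin}, $\kappa(k)=c-\Theta(k)/k+o(1/k)$ with
\begin{equation}\label{eq:Theta}
\begin{split}
\Theta(k)&:=\frac12\sum_{n\ne0}\hat q(\tau_n)\big(\omega_n^2e^{-2i\tau_nk}+|\omega_n|^2\big)\\
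&\phantom{:}=2\sum_{n\ge1}\frac{\pi\tau_n}{\sinh(\pi\tau_n)}\big(\Re(\omega_ne^{-i\tau_nk})\big)^2 .
\end{split}
\end{equation}
By Lemma~\ref{th:nonzero} this Fourier series is not constant.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:nonzero}]
For $u>0$ let $\Lambda(u):=\int\exp(-ue^w)\mu(\mathrm dw)>0$. Since $\mu$ is carried by $[0,\infty)$, we have $\Lambda(u)=O(e^{-u})$ for $u\to\infty$. With $\lambda:=e^d$, \eqref{eq:inv} gives
\begin{equation}\label{eq:three}
\Lambda(\lambda u)+\Lambda(u/\lambda)=2e^u\Lambda(u).
\end{equation}
Suppose that $\omega_n=0$ for all $n\ne0$. Then the right-hand side of \eqref{eq:mutilde} has a single pole in $|\Re s|\le1/2$, a simple one at $0$. In the Mellin representation
\[
\Lambda(u)=\frac1{2\pi i}\int_{\Re s=-1/2}\Gamma(-s)u^s\tilde\mu(s)\dd s
\]
we move the contour as before. We obtain $\Lambda(u)=c_1\log u+c_2+\Delta(u)$, with $\Delta(u)=O(u^{1/2})$. By \eqref{eq:three},
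\[
\Delta(\lambda u)-2\Delta(u)+\Delta(u/\lambda)=2(e^u-1)\Lambda(u).
\]
Write this at $u\lambda^{-j}$, multiply by $j$ and sum. The result is
\begin{equation}\label{eq:Volterra}
\Delta(u)=2\sum_{j\ge1}j\big(e^{u\lambda^{-j}}-1\big)\big(c_1\log(u\lambda^{-j})+c_2+\Delta(u\lambda^{-j})\big).
\end{equation}

Let $\mathbb H:=\{\Im u\ge0\}\setminus\{0\}$. For small $u_0$, the right-hand side of \eqref{eq:Volterra} is a contraction, in the supremum norm, on the bounded functions on $(0,u_0]$. It is also a contraction on the bounded continuous functions on $\mathbb H\cap\{|u|\le u_0\}$ that are analytic in the interior. So $\Lambda$ extends to this half disc, and \eqref{eq:three} remains valid there. We extend it to all of $\mathbb H$ by
\[
\Lambda(u)=2e^{u/\lambda}\Lambda(u/\lambda)-\Lambda(u/\lambda^2).
\]
Fix $\gamma>1/(\lambda-1)$, so that $(1+\gamma)/\lambda<\gamma$. By induction on annuli, the recursion gives $|\Lambda(u)|\le Ce^{\gamma|u|}$ for $|u|\ge1$. On the negative axis $e^{u/\lambda}\le1$, so there it gives a polynomial bound.

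Thus $f(u):=ue^{u/2}\Lambda(u)$ is continuous on the closed upper half plane, analytic inside, of exponential type, and $O(e^{-|u|/4})$ on $\R$. By the Phragm\'en--Lindel\"of principle, $e^{iCu}f(u)$ is bounded in the half plane for $C$ large. The boundary values of a nonzero bounded analytic function satisfy $\int_\R\log|f(x)|(1+x^2)^{-1}\dd x>-\infty$ \cite[Ch.~III]{Ko}. So $f=0$, which contradicts $\Lambda>0$ on $(0,\infty)$.
\end{proof}

\section{The singular term: the proof of Theorem~\ref{th:DH}}\label{sec:DH}

By strict convexity $\E[Z^\gamma]<1$, and hence $\E[S^\gamma]<\infty$, for $0<\gamma<\alpha$. Moreover $S$ is distributed like $Z(1+S)$, with $Z$ independent of $S$. We use the Kesten--Goldie Theorem (\cite{Ke}, \cite[Th.~4.1]{Go}, applied to $1+S$). It states that, under the hypotheses of Theorem~\ref{th:DH},
\begin{equation}\label{eq:KG}
\lim_{x\to\infty}x^\alpha\Pp(S>x)=c_Z:=\frac{\E[(1+S)^\alpha-S^\alpha]}{\alpha\E[Z^\alpha\log Z]}\in(0,\infty).
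\end{equation}

Set $\delta:=\gep^2$, $\Phi_\delta(x):=(\delta+x)/(1+x)$ and $V:=e^{W-k}\in(\delta,1)$. With $Z$ independent of $V$, the variable $\Phi_\delta(ZV)$ has the law of $V$, and $\cL=\E\log(1+ZV)$.

We need a monotone coupling, in the spirit of \cite[Sec.~2]{Ha}. The maps $f_j(s):=Z_j(1+s)/(1+\delta s)$ increase in $s\ge0$ and decrease in $\delta$. So $f_1\circ\dots\circ f_N(0)$ increases with $N$ to a limit $S_\delta$, and $S_\delta\nearrow S$ for $\delta\searrow0$. By uniqueness of the invariant probability, $\delta S_\delta$ has the law of $ZV$. In particular
\begin{equation}\label{eq:Vmom}
\E[V^\alpha]\le\E[V^\gamma]\le\delta^\gamma\E[(1+S)^\gamma]\qquad\text{for }0<\gamma<\alpha .
\end{equation}
Let $n$ be the integer with $n<\alpha\le n+1$. We write $\mathsf Tf$ for the Taylor polynomial of $f$ of order $n$ at $0$.

\smallskip
\emph{Step 1: a polynomial test function.}
We look for a polynomial $P_\delta$ of degree at most $n$, with $P_\delta(0)=0$, such that $Q_\delta(x):=\log(1+x)+P_\delta(\Phi_\delta(x))$ satisfies
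\begin{equation}\label{eq:P}
\E[(\mathsf TQ_\delta)(Zv)]=Q_\delta(0)+P_\delta(v)\qquad\text{for all }v .
\end{equation}
This is a system of $n$ linear equations whose coefficients are polynomials in $\delta$. At $\delta=0$ it is triangular, with diagonal entries $1-\E[Z^j]>0$, $1\le j\le n$. So for small $\delta$ it has a unique solution, which is analytic in $\delta$. Put $R_\delta(v):=\E[(Q_\delta-\mathsf TQ_\delta)(Zv)]$. By stationarity,
\[
\cL=\E[Q_\delta(ZV)]-\E[P_\delta(V)]=P_\delta(\delta)+\E[R_\delta(V)].
\]
The difference $Q_\delta-Q_0$ is a polynomial in $1/(1+x)$, of degree at most $n$ and with coefficients $O(\delta)$. For $x\ge0$ its Taylor remainder is therefore at most $C\delta\min(x^n,x^{n+1})\le C\delta x^\alpha$ in modulus. Hence $|R_\delta(v)-R_0(v)|\le C\delta v^\alpha$. Using \eqref{eq:Vmom} with $\gamma>\alpha-1$ and expanding $P_\delta(\delta)$, we get
\begin{equation}\label{eq:step1}
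\cL=\sum_{j=1}^nl_j\delta^j+\E[R_0(V)]+O(\delta^{n+1})+o(\delta^\alpha).
\end{equation}

\emph{Step 2: the logarithmic transform.}
Let $G(v):=\E\log(1+vS)$. We use the identity
\begin{equation}\label{eq:cocycle}
\log(1+x)+\log(1+\Phi_0(x)S)=\log(1+x(1+S)).
\end{equation}
Setting $x=Zv$ and averaging gives $G(v)=\E\log(1+Zv)+\E\,G(\Phi_0(Zv))$.

We may also apply $\mathsf T$ to \eqref{eq:cocycle} in the variable $x$, then set $x=Zv$ and average. Only moments of order at most $n$ appear, and the result says that $\mathsf TG$ solves \eqref{eq:P} for $\delta=0$. So $P_0=\mathsf TG$, and $U:=G-\mathsf TG$ satisfies
\[
U(v)-\E\,U(\Phi_0(Zv))=R_0(v).
\]
Using stationarity once more,
\begin{equation}\label{eq:step2}
\begin{split}
\E[R_0(V)]&=\E\big[U(\Phi_\delta(\delta S_\delta))-U(\Phi_0(\delta S_\delta))\big]\\
&=\E\int_0^1\frac\delta{1+\delta S_\delta}\,U'\Big(\frac{\delta(S_\delta+t)}{1+\delta S_\delta}\Big)\dd t .
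\end{split}
\end{equation}
The argument of $U'$ lies in $[\delta t,1]$.

\smallskip
\emph{Step 3: passing to the limit.}
With $f(x):=x^{n+1}/(1+x)$ we have
\[
(-1)^nvU'(v)=\E f(vS)=\int_0^\infty f'(x)\,\Pp(S>x/v)\dd x .
\]
Suppose that $\alpha\notin\mathbb N$. Then
\[
\int_0^\infty f'(x)x^{-\alpha}\dd x=\alpha\int_0^\infty\frac{x^{n-\alpha}}{1+x}\dd x=\frac{(-1)^n\pi\alpha}{\sin(\pi\alpha)} .
\]
By \eqref{eq:KG} and dominated convergence, $|U'(v)|\le Cv^{\alpha-1}$, and $U'(v)\sim c_Z\pi\alpha v^{\alpha-1}/\sin(\pi\alpha)$ for $v\searrow0$. So the integrand in \eqref{eq:step2}, divided by $\delta^\alpha$, is bounded by the integrable function $C(t^{\alpha-1}+(1+S)^{\alpha-1})$. Therefore
\[
\lim_{\delta\searrow0}\frac{\E[R_0(V)]}{\delta^{\alpha}}=\frac{\pi c_Z}{\sin(\pi\alpha)}\,\E\int_0^1\alpha(S+t)^{\alpha-1}\dd t=\frac{\pi\,C_Z}{\sin(\pi\alpha)} .
\]

Suppose now that $\alpha=n+1$. The ranges $x<v$ and $x>1$ contribute $O(v^\alpha)$ to $\E f(vS)$, and in between $f'(x)=\alpha x^{\alpha-1}(1+O(x))$. So $|U'(v)|\le Cv^{\alpha-1}\log(2/v)$ on $(0,1]$, and $U'(v)\sim(-1)^n\alpha c_Zv^{\alpha-1}\log(1/v)$ for $v\searrow0$. The integrand in \eqref{eq:step2}, divided by $\delta^\alpha\log(1/\delta)$, is then bounded by $C(1+S)^{\alpha-1}\log(2/t)$. We obtain
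\[
\E[R_0(V)]\sim(-1)^{\alpha+1}C_Z\,\delta^\alpha\log(1/\delta).
\]
In both cases \eqref{eq:step1} and $\delta=\gep^2$ complete the proof of Theorem~\ref{th:DH}. \qed

\end{document}
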